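\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sj}{\mathsf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Boundary amplification and the stability of expanding shocks}
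\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Noh solution of the Euler equations in two and three space dimensions, in which a converging gas is brought to rest behind an expanding circular or spherical shock. The equation of state is general and the shock may have any strength. We prove that the D'yakov--Kontorovich threshold $h=h_c$ decides the existence of growing modes. If $h\le h_c$, there is no growing or neutral mode of any angular degree. This covers every polytropic gas. If $h_c<h<1+2M$, the range in which a planar shock is neutrally stable, there are modes that grow like arbitrarily large powers of time, and the Noh solution is nonlinearly unstable.

The growth comes from boundary amplification. A sound wave trapped behind the front meets it again and again near a real zero of the Lopatinskii determinant. Since the growth exponents are unbounded, no energy estimate with a fixed weight is available. We construct the unstable solutions as convergent series whose terms lie in a frequency region where no amplification occurs.
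\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

This paper concerns the stability of the flow that arises when a gas converges on an axis or on a point. For $t>0$ and $x\in\R^d$, $d\in\{2,3\}$, consider the Euler equations
\begin{equation}\label{euler}
\begin{split}
&\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,\\
&\partial_t\big(\rho e+\tfrac12\rho|u|^2\big)+\dv\big((\rho e+\tfrac12\rho|u|^2+p)u\big)=0,
\end{split}
\end{equation}
with initial data
\begin{equation}\label{data}
\rho=\rho_\infty,\qquad S=S_-,\qquad u=-V_\infty\,x/|x|,
\end{equation}
where $S$ is the entropy and $\rho_\infty,S_-$ and $V_\infty>0$ are constants. The self-similar radial solution consists of a uniform core at rest, bounded by a shock that expands at constant speed into the inflow. It is named after Noh \cite{Noh}; see \cite{VG} for general equations of state. It is a basic model of accretion and stagnation, and a standard test for numerical schemes.

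The stability of a \emph{planar} shock is governed by the D'yakov parameter $h$ and the downstream Mach number $M$ \cite{Dy,Ko,Ma}. The shock is uniformly stable if $-1<h<h_c$, where $h_c$ is given in \eqref{hc} below. In the D'yakov--Kontorovich range $h_c<h<1+2M$, it has no growing mode, but its Lopatinskii determinant vanishes at a real frequency in the hyperbolic region. This is the WR class of \cite{BRSZ}. Whether such shocks are actually unstable has been discussed since the 1950s; see \cite{BM,CVH,MR}. For the Noh solution there are two questions:

\smallskip
(1) For which equations of state and which shock strengths does the linearized problem have growing modes?

(2) When it does, are there exact solutions of \eqref{euler} that start arbitrarily close to the Noh solution and move away from it?
\smallskip

The closest earlier work is in the physics literature. Velikovich et al.\ \cite{V} derived a dispersion relation for a cold polytropic gas, and found stability by computing its roots. Huete, Velikovich, Mart\'inez-Ruiz and Calvo-Rivera \cite{HVMC} extended the dispersion relation to general equations of state. They found growing modes of high angular degree in the D'yakov--Kontorovich range, and identified $h_c$ as the onset. The threshold below is therefore their prediction. We know of no proof of it, on either side, and of no result on question (2). The mathematical theory of weakly stable fronts \cite{CS,CG,CW} is local in time or deals with approximate solutions. The recent results \cite{Ci,CRS} on self-similar flows concern implosions.

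We answer both questions for every shock in the range $-1<h<1+2M$. The main mechanism is the amplification loop studied by Coulombel, Gu\`es and Williams \cite{CGW}; section \ref{method} explains how it is used.

\subsection{Assumptions}

We write $v=1/\rho$, $U=(p,u,S)$, $\nu=d-1$, and $\Sp$ for the unit sphere of $\R^d$.

\begin{assumption}\label{A1}
The internal energy $e(v,S)$ is real analytic on an open set of states, with $p=-e_v$, temperature $T=e_S>0$, and squared sound speed $c^2=v^2e_{vv}>0$.
\end{assumption}

The Gr\"uneisen coefficient is $\Gamma=-ve_{vS}/T$, and the enthalpy is $\mathsf H=e+pv$.

\begin{defn}\label{noh}
A \emph{Noh solution} is a weak solution of \eqref{euler}, \eqref{data} that equals a constant $U_+=(p_+,0,S_+)$ for $|x|<st$, and equals a smooth radial flow $U^{\rm up}(x/t)$ of entropy $S_-$ for $|x|>st$. If the subscript $-$ denotes the value of $U^{\rm up}$ on the shock and $u_-$ is its radial velocity, we require
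\begin{equation}\label{lax}
\rho_-<\rho_+,\qquad S_-<S_+,\qquad 0<s<c_+,\qquad s-u_->c_-.
\end{equation}
\end{defn}

As a function of $r=|x|/t$, with $u$ the radial velocity and $w=r-u$, the upstream flow solves
\begin{equation}\label{ode}
w\rho'-\rho u'=\nu\rho u/r,\qquad \rho w\,u'=p'.
\end{equation}
This system is regular where $w>c$, so $U^{\rm up}$ extends analytically a little way inside the shock. Appendix \ref{examples} shows that, under standard conditions on the upstream isentrope, every shock satisfying \eqref{lax} occurs in a Noh solution.

We choose units in which $\rho_+=c_+=1$. Then $s=M\in(0,1)$. Set
\[
R=\rho_+/\rho_->1,\qquad P=p_+-p_-=M^2(R-1),\qquad G=1-\Gamma_+P.
\]
Conservation of mass gives $u_-=-M(R-1)$. The D'yakov parameter is the squared mass flux times $dv/dp$ along the Hugoniot curve. It and its critical value are
\begin{equation}\label{hc}
h=\frac{1-G-2M^2}{1+G},\qquad h_c=\frac{1-M^2-RM^2}{1-M^2+RM^2}.
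\end{equation}

\begin{assumption}\label{A2}
$G>-M$. Equivalently, $-1<h<1+2M$.
\end{assumption}

This excludes only the shocks that are already violently unstable in planar geometry, and the limiting cases. Since $(1-h)/(1+h)=(G+M^2)/(1-M^2)$, we have
\begin{equation}\label{crit}
h\le h_c\iff G\ge P\iff(1+\Gamma_+)(p_+-p_-)\le\rho_+c_+^2 .
\end{equation}
The proofs use only $M$, $R$ and $G$.

\subsection{Main results}

We consider perturbations of the front and of the flow behind it. They cannot affect the upstream flow, which is supersonic relative to the front. A \emph{normal mode} with exponent $\lambda$ is a solution of the linearized problem for which the perturbation of the state is $t^\lambda W(x/t)$ and the front is displaced by $t^{1+\lambda}\psi(x/|x|)$; see Definition \ref{mode}. It has \emph{degree} $\ell$ if $\psi$ is a spherical harmonic of degree $\ell$.

\begin{theo}\label{linear}
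Consider a Noh solution under Assumptions \ref{A1} and \ref{A2}.

(a) If $h\le h_c$, there is no normal mode with $\re\lambda\ge0$.

(b) If $h>h_c$, then for every $N$ and all sufficiently large $\ell$ there is a normal mode of degree $\ell$ with $\re\lambda\ge N$.
\end{theo}

Let $\cY_\ell(\omega)=(\omega_1+i\omega_2)^\ell$ for $\omega\in\Sp$.

\begin{theo}\label{nonlinear}
Under the same assumptions, suppose $h>h_c$, and fix an integer $N\ge1$. There exist $\sigma\in\C$ with $\re\sigma\ge N$, an even integer $m\ge2$, and constants $\delta,C>0$ with the following property. For every $a\in\C\setminus\{0\}$ there is an entropy solution $U^a$ of \eqref{euler} on
\[
0<t\le t_a:=(\delta/|a|)^{1/\re\sigma},\qquad x\in\R^d,
\]
whose only discontinuity is a Lax shock located at $x=t(M+\psi^a(t,\omega))\,\omega$. Outside the shock, $U^a=U^{\rm up}(x/t)$. Inside, $U^a$ is of class $C^N$ up to the front. Moreover
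\begin{equation}\label{expansion}
\begin{split}
&\big\|\psi^a(t,\cdot)-\re(a\,t^\sigma\cY_m)\big\|_{C^N(\Sp)}\le C|a|^2t^{2\re\sigma},\\
&\big\|U^a(t,t\,\cdot)-U_+\big\|_{C^N(\text{\rm inside})}\le C|a|\,t^{\re\sigma}.
\end{split}
\end{equation}
\end{theo}

\begin{cor}[Nonlinear instability]\label{cor}
If $h>h_c$, then for every $N\ge1$ there are $\delta,C>0$ such that the following holds for all small $\eps>0$. There is an entropy solution with a single shock whose front and inner state at $t=1$ are within $\eps$ of those of the Noh solution in $C^N$, and whose front satisfies
\[
\max|x|-\min|x|\ge\delta\,t\quad\text{at some time }t\le C\eps^{-1/N}.
\]
\end{cor}

\begin{proof}
Decrease $\delta$ in Theorem \ref{nonlinear} so that $2C\delta\le1$, and take $a$ to be a small fixed multiple of $\eps$. At $t=t_a$ the oscillation of $\psi^a$ is at least $2\delta-2C\delta^2\ge\delta$.
\end{proof}

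\begin{rem}
(a) The solutions $U^a$ are symmetric under $x\mapsto-x$, so the deviation is not a translation of the centre. They all tend to the data \eqref{data} as $t\to0$. Thus radial symmetry can also break without any perturbation of these data.

(b) On the stable side we prove the absence of growing and neutral modes, not nonlinear stability. On the unstable side $\delta$ depends on $N$, and we do not describe the flow after time $t_a$.
\end{rem}

\subsection{Derivation of the dispersion relation}\label{derivation}

We rederive the linear problem of \cite{V,HVMC} in a form suited to estimates. Let $\tau=\log t$, and write $W=(q,u,\eta)=U-U_+$ behind the front. There, smooth solutions satisfy
\begin{equation}\label{quasi}
A_0(W)(\partial_t+u\cdot\nabla)W+A(\nabla)W=0,\qquad A(\nabla)W=\sum_iA_i\partial_iW:=(\dv u,\nabla q,0),
\end{equation}
where $A_0=\operatorname{diag}\big((\rho c^2)^{-1},\rho I,1\big)$. Note that $A_0(0)=I$ and that the $A_i$ are symmetric.

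\textbf{Jump conditions.} Let the front be $x=t\,\mathsf r\,\omega$, with $\mathsf r=M+\psi(\tau,\omega)$. Its unit normal and normal speed are
\[
\mathsf n=\frac{\mathsf r\omega-\nabla_\Sp\psi}{(\mathsf r^2+|\nabla_\Sp\psi|^2)^{1/2}},\qquad
s=\frac{\mathsf r(\mathsf r+\partial_\tau\psi)}{(\mathsf r^2+|\nabla_\Sp\psi|^2)^{1/2}}.
\]
With $w=s-u\cdot\mathsf n$, the Rankine--Hugoniot relations state the continuity of the tangential velocity and of
\[
\sj=\rho w,\qquad\Pi=p+\sj w,\qquad\mathsf B=\mathsf H+w^2/2 .
\]
Denote first variations by a dot, so that $\dot s=(\partial_\tau+1)\psi$. Upstream, $w=MR$ and $\sj=M$, and \eqref{ode} gives
\[
\dot\sj=R^{-1}\big(\dot s-\nu(R-1)\psi\big),\qquad\dot\Pi=MR\,\dot\sj+M\dot s,\qquad\dot{\mathsf B}=MR\,\dot s .
\]
Downstream, $w=M$ and $\dot w=\dot s-u_r$, where $u_r=u\cdot\omega$. Hence
\[
\dot\sj=\dot w+M(q-\Gamma_+T_+\eta),\qquad\dot\Pi=q+M\dot\sj+M\dot w,\qquad\dot{\mathsf B}=q+T_+\eta+M\dot w .
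\]
Equating the two sets of formulas, we obtain
\begin{equation}\label{jump}
q-Mu_r=M(R-1)\dot\sj,\qquad u_r-Mq=G(\dot s-\dot\sj),\qquad T_+\eta=M(R-1)(\dot s-\dot\sj),
\end{equation}
with $\dot s-\dot\sj=(1-R^{-1})(\partial_\tau+d)\psi$. Continuity of the tangential velocity shows that the part of $u$ tangent to $\Sp$ is $u_T=-(R-1)\nabla_\Sp\psi$ to first order.

Since $M\ne1$, the downstream linear system is invertible. By the implicit function theorem, the exact jump conditions near $U_+$ take the form
\begin{equation}\label{exactjump}
q=f_1,\qquad u=f_2\,\omega+f_3\nabla_\Sp\psi,\qquad\eta=f_4,
\end{equation}
where the $f_i$ are real analytic functions of $(\psi,\partial_\tau\psi,|\nabla_\Sp\psi|^2)$ near $0$. By \eqref{jump}, the linear part of the right side is $\cB_{\partial_\tau}\psi$, where
\[
\cB_\lambda\psi=\Big(C_0M(\alpha_1\lambda+\alpha_0)\psi,\ \ C_0(\beta_1\lambda+\beta_0)\psi\,\omega-(R-1)\nabla_\Sp\psi,\ \ C_1(\lambda+d)\psi\Big).
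\]
Here $C_0=(R-1)/(R(1-M^2))$, $C_1=M(R-1)^2/(RT_+)$, and
\begin{equation}\label{coef}
\begin{aligned}
\alpha_1&=1+G,&\alpha_0&=dG+1-\nu(R-1),\\
\beta_1&=G+M^2,\qquad&\beta_0&=\beta_1+\nu(G-P).
\end{aligned}
\end{equation}

\textbf{Normal modes.} Let $D=\{y\in\R^d:|y|<M\}$, $y=r\omega$, and
\[
X=y\cdot\nabla,\qquad\cL_\lambda=\lambda-X+A(\nabla),\qquad W|(\omega)=W(M\omega).
\]

\begin{defn}\label{mode}
A normal mode with exponent $\lambda$ is a nonzero pair $(W,\psi)$, with $\psi\in C^\infty(\Sp)$ and $W\in L^2(D)$ smooth for $0<r\le M$, such that $\cL_\lambda W=0$ in the sense of distributions in $D$ and $W|=\cB_\lambda\psi$.
\end{defn}

If $\cL_\lambda W=0$, then $t^\lambda q(x/t)$ solves the wave equation, that is,
\begin{equation}\label{wave}
(\lambda-1-X)(\lambda-X)q=\Delta q .
\end{equation}
This equation is elliptic for $r<1$. Put $r=\tanh\varrho$, $M=\tanh\varrho_0$, and
\[
L=\ell(\ell+d-2),\qquad\kappa_0=1/\sinh\varrho_0=\sqrt{1-M^2}/M .
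\]
The smooth solutions of \eqref{wave} of degree $\ell$ are $(1-r^2)^{\lambda/2}Y(\varrho)$ times a spherical harmonic, where $Y$ is the solution, unique up to a factor, of
\begin{equation}\label{Y}
Y''+\nu\coth\varrho\;Y'=\Big(\lambda(\lambda+\nu)+\frac L{\sinh^2\varrho}\Big)Y
\end{equation}
that is bounded at $0$. It is $\varrho^\ell$ times an even analytic function.

Let $\re\lambda\ge0$. Then $\lambda(\lambda+\nu)$ is not a negative real number. Multiplying \eqref{Y} by $\overline Y\sinh^\nu\varrho$ and integrating, we see that $Y(\varrho_0)\ne0$. We normalize $Y(\varrho_0)=1$ and set $\Lambda(\lambda,\ell)=Y'(\varrho_0)$. With the measure $d\pi=M(\sinh\varrho/\sinh\varrho_0)^\nu d\varrho$ on $(0,\varrho_0)$, the same integration gives
\begin{equation}\label{energy}
M\Lambda=\sa+\sbb\,\lambda(\lambda+\nu),\qquad\sa\ge\sa_0+\kappa_0^2L\,\sbb,
\end{equation}
where
\[
\sa_0=\int|Y'|^2d\pi,\qquad\sbb=\int|Y|^2d\pi,\qquad\sa=\sa_0+\int\frac{L|Y|^2}{\sinh^2\varrho}\,d\pi .
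\]
For such a solution $q$ we have $(1-r^2)\partial_rq+\lambda rq=\Lambda q$ at $r=M$.

Next, whenever $(\lambda-X)u+\nabla q=0$, the radial component of this equation yields
\begin{equation}\label{elim}
r\big((\lambda-X)q+\dv u\big)=(1-r^2)\partial_rq+\lambda rq+(\lambda+\nu)u_r+\dv_\Sp u_T .
\end{equation}
For a field $g=(g_0,\,g_r\omega+g_T,\,g_S)$ on $\Sp$, with $g_T$ tangent, define
\[
\cC_\lambda g=\boldsymbol\Lambda g_0+(\lambda+\nu)g_r+\dv_\Sp g_T,
\]
where $\boldsymbol\Lambda$ multiplies harmonics of degree $\ell$ by $\Lambda(\lambda,\ell)$. On those harmonics, $\cC_\lambda\cB_\lambda$ is multiplication by $C_0\cD(\lambda,\ell)$, with
\begin{equation}\label{disp}
\cD(\lambda,\ell)=M\Lambda\,(\alpha_1\lambda+\alpha_0)+(\lambda+\nu)(\beta_1\lambda+\beta_0)+R(1-M^2)L .
\end{equation}

\begin{lem}\label{lift}
(a) If there is a normal mode with $\re\lambda\ge0$, then $\cD(\lambda,\ell)=0$ for some $\ell$.

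(b) Let $j\ge1$ be an integer and $\re\lambda>j$. Suppose that the components of $g$ are finite sums of spherical harmonics and that $\cC_\lambda g=0$. Then there is $W\in C^j(\overline D)$, smooth for $r>0$, with $\cL_\lambda W=0$ and $W|=g$. The map $g\mapsto W$ is linear and commutes with the action of $O(d)$.
\end{lem}

In particular, a zero of $\cD(\cdot,\ell)$ with $\re\lambda>1$ gives a normal mode of degree $\ell$: take $g=\cB_\lambda\cY_\ell$.

\begin{proof}
(a) By ellipticity, $q$ is smooth. Projecting \eqref{elim} at $r=M$ on the harmonics of degree $\ell$, we get $\cD(\lambda,\ell)\psi_\ell=0$. If no $\cD(\lambda,\ell)$ vanishes, then $\psi=0$ and $W|=0$. It follows that $q=0$, because $Y(\varrho_0)\ne0$. Then $u$ and $\eta$ are homogeneous functions that vanish at $r=M$, so $W=0$.

(b) Let $q$ be the smooth solution of \eqref{wave} in $\{r<1\}$ with $q|=g_0$. Let $\tilde q$ be its product with a fixed radial cutoff that equals $1$ on $D$ and has compact support in $\{r<1\}$. The field
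\[
\tilde u(y)=-\int_1^\infty s^{-\lambda-1}(\nabla\tilde q)(sy)\,ds
\]
is of class $C^j$, is smooth for $r>0$, and solves $(\lambda-X)\tilde u=-\nabla\tilde q$. Set
\[
u=\tilde u+(r/M)^\lambda\big(g_r\omega+g_T-\tilde u|\big),\qquad\eta=(r/M)^\lambda g_S .
\]
It remains to show that $f=(\lambda-X)q+\dv u$ vanishes. We have $\dv(\lambda-X)u=(\lambda-1-X)\dv u$, so \eqref{wave} gives $(\lambda-1-X)f=0$ for $r>0$. By \eqref{elim}, $Mf|=\cC_\lambda g=0$. Hence $f=0$.
\end{proof}

\subsection{Amplification and exact solutions}\label{method}

In \cite{CGW}, a wave that reaches the boundary at a real zero of the Lopatinskii determinant is reflected with a much larger amplitude, and a resonance in the interior sends part of the reflected wave back to the boundary. We use the same loop, but close it by geometry. By rotation and scale invariance, a sound ray in the core always meets the front at the same angle, at times equally spaced in $\log t$. If that angle is close to the critical one, the wave is strongly amplified at every reflection. Section \ref{amp} makes this precise. Repeated amplification between two parallel walls was studied for linear problems in \cite{Be}.

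To construct exact solutions we treat the oscillating factor $at^\sigma$ as an independent variable, as is done with the fast phase in the singular systems of \cite{CGW}. The Nash--Moser argument of that paper is not available, since Theorem \ref{linear}(b) rules out estimates with a fixed weight $t^{-\gamma}$. Instead we expand in powers of $at^\sigma$ and its conjugate. Such series are classical for invariant manifolds (see \cite{CFL}), and their truncations underlie Grenier's instability method \cite{Gr}. The term of order $n$ has degree at most $nm$ and grows like $t^{n\re\sigma}$. Its frequencies thus stay in a cone away from the real zero. In that cone the linear problem gains exactly the derivatives that the quasilinear terms lose, and the series converges. This is done in section \ref{exact}.

\section{Absence of growing modes}\label{stable}

We prove Theorem \ref{linear}(a). Assume $G\ge P$. By \eqref{coef},
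\begin{equation}\label{signs}
\alpha_1>\beta_1\ge RM^2>P,\qquad\beta_0\ge\beta_1 .
\end{equation}
By Lemma \ref{lift}(a), it is enough to prove the next two propositions.

\begin{prop}
If $\lambda\ge0$ is real, then $\cD(\lambda,\ell)>0$.
\end{prop}

\begin{proof}
Let $\theta=\lambda(\lambda+\nu)\ge0$. By \eqref{Y}, $M\Lambda$ is the minimum of
\[
\int\Big(|Z'|^2+\frac{L|Z|^2}{\sinh^2\varrho}+\theta|Z|^2\Big)d\pi
\]
over functions with $Z(\varrho_0)=1$. In particular $\Lambda\ge0$. Since $\sinh\varrho\le M\cosh\varrho$ on $(0,\varrho_0)$, we have $\int d\pi\le M^2/\nu$. We claim that
\begin{equation}\label{upper}
\nu M\Lambda\le(1-M^2)L+M^2(\theta+\nu).
\end{equation}
For $\ell=0$, take $Z=1$. For $\ell\ge1$, take $Z=\sinh\varrho/\sinh\varrho_0$. This function solves \eqref{Y} with $\lambda=\ell=1$, for which $L=\nu$, and $MZ'(\varrho_0)=1$. Hence $\int(|Z'|^2+\nu Z^2/\sinh^2\varrho)\,d\pi\le1$. As $Z\le1$ and $L\ge\nu$, we get
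\[
M\Lambda\le1+\big((L-\nu)\kappa_0^2+\theta\big)M^2/\nu,
\]
which is \eqref{upper}.

Now $\alpha_1\lambda+\alpha_0\ge-\nu(R-1)$, and $(\lambda+\nu)(\beta_1\lambda+\beta_0)\ge\beta_1(\theta+\nu)$. Inserting these bounds and \eqref{upper} in \eqref{disp}, we find
\[
\cD\ge(\beta_1-P)(\theta+\nu)+(1-M^2)L>0.\qedhere
\]
\end{proof}

\begin{prop}
If $\re\lambda\ge0$ and $\im\lambda\ne0$, then $\cD(\lambda,\ell)\ne0$.
\end{prop}

\begin{proof}
\textbf{1. Reduction to a cubic.} Suppose $\cD(\lambda,\ell)=0$, and freeze the real numbers $\sa$ and $\sbb$ in \eqref{energy}. Then $\lambda$ is a root of the real cubic
\[
\big(\sa+\sbb z(z+\nu)\big)(\alpha_1z+\alpha_0)+(z+\nu)(\beta_1z+\beta_0)+R(1-M^2)L=\sum_{i=0}^3c_iz^i .
\]
With $B=\nu\sbb\alpha_1>0$ and $\xi=\sbb\alpha_0+\beta_1$, the coefficients are
\[
c_3=\sbb\alpha_1,\quad c_2=B+\xi,\quad c_1=\sa\alpha_1+\nu\xi+\beta_0,\quad c_0=\sa\alpha_0+\nu\beta_0+R(1-M^2)L .
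\]
The roots are $\lambda$, $\bar\lambda$ and a real number $z_3$. The Hurwitz determinant is therefore
\begin{equation}\label{hurwitz}
\mathcal H:=c_1c_2-c_0c_3=-c_3^2\,(\lambda+\bar\lambda)\,|\lambda+z_3|^2\le0 .
\end{equation}
On the other hand, direct expansion gives
\[
\mathcal H=\sa\alpha_1(B+\beta_1)-\sbb\alpha_1R(1-M^2)L+\nu\xi^2+\xi(\nu B+\beta_0).
\]
By \eqref{energy} and \eqref{signs}, $\sa\beta_1\ge\sa_0\beta_1+\sbb R(1-M^2)L$. Thus
\begin{equation}\label{Hlow}
\mathcal H\ge\sa_0\alpha_1(B+\beta_1)+\nu\xi^2+\xi(\nu B+\beta_0).
\end{equation}
Since $\lambda$ is not real, $Y$ is not constant and $\sa_0>0$. If $\xi\ge0$, this contradicts \eqref{hurwitz}. So we may assume $\xi<0$.

\textbf{2. A Hardy inequality.} Let $\mathsf t>0$. Expand $\int|Y'+\mathsf tM^{-2}\tanh\varrho\;Y|^2d\pi\ge0$, integrate the cross term by parts, and use $\tanh\varrho\le M$. This gives
\[
\sa_0+\mathsf t\ge\mathsf t\,M^{-2}(d-M^2-\mathsf t)\,\sbb .
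\]
Choose $\mathsf t=\beta_0/\beta_1\ge1$. By \eqref{coef},
\[
d\beta_1-\beta_0=\nu RM^2,\qquad\nu\alpha_1-\alpha_0=\nu R-\alpha_1 .
\]
Therefore
\[
\sa_0\alpha_1\ge\sa_0\beta_1\ge\mathsf t\big(\sbb(\nu R-\beta_1)-\beta_1\big)\ge\mathsf t\big(\sbb(\nu R-\alpha_1)-\beta_1\big)=\mathsf t\,(B+|\xi|).
\]

\textbf{3. Conclusion.} We insert this in \eqref{Hlow} and use $\mathsf t(B+\beta_1)\ge B+\beta_0$:
\[
\mathcal H\ge(B+|\xi|)(B+\beta_0)+\nu\xi^2-|\xi|(\nu B+\beta_0)\ge B^2-(\nu-1)B|\xi|+\nu\xi^2 .
\]
The right side is positive for $\nu\in\{1,2\}$. This contradicts \eqref{hurwitz}.
\end{proof}

\section{Modes with amplification}\label{amp}

From now on $h>h_c$. In terms of \eqref{coef}, our hypotheses give
\begin{equation}\label{DK}
\beta_1<RM^2,\qquad\alpha_1>0,\qquad M\alpha_1+\beta_1=(1+M)(G+M)>0 .
\end{equation}

\subsection{Frequencies near the real zero}

\begin{proof}[Proof of Theorem \ref{linear}(b)]
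\textbf{1. An integral formula.} The functions $(1+y\cdot\omega)^\lambda$, $\omega\in\Sp$, solve \eqref{wave}. By the Funk--Hecke formula, their average against $\cY_\ell(\omega)$ is $Q(|y|)\,\cY_\ell(y/|y|)$, where
\[
Q(r)=\int_\Sp(1+r\omega_1)^\lambda\,\cY_\ell(\omega)\,d\omega .
\]
The coefficient of $r^\ell$ in $Q$ is $2^{-\ell}\binom\lambda\ell\int|\cY_\ell|^2$, which is nonzero if $\lambda$ is not real. For such $\lambda$ with $\re\lambda\ge0$, the function $Q$ is a nonzero multiple of $(1-r^2)^{\lambda/2}Y$. In particular $Q(M)\ne0$, and $\Lambda Q(M)=(1-M^2)Q'(M)+\lambda MQ(M)$. With $\mathfrak n=(M+\omega_1)/(1+M\omega_1)$, it follows that $Q(M)\cD(\lambda,\ell)$ equals
\[
I(\lambda,\ell):=\int_\Sp(1+M\omega_1)^\lambda\cY_\ell\,\Big[M\lambda\mathfrak n(\alpha_1\lambda+\alpha_0)+(\lambda+\nu)(\beta_1\lambda+\beta_0)+R(1-M^2)L\Big]d\omega .
\]
The function $I$ is entire in $\lambda$.

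\textbf{2. Incident and reflected rays.} Fix $\kappa>\kappa_0$, and let $\lambda=i\kappa\ell+\zeta$, with $\zeta$ in a compact set. Write $\omega_1+i\omega_2=e^{i\phi}\cos\vartheta$, where $\vartheta$ is the latitude if $d=3$ and $\vartheta=0$ if $d=2$. Then $(1+M\omega_1)^\lambda\cY_\ell=(1+M\omega_1)^\zeta e^{i\ell\Phi}$, with
\[
\Phi=\kappa\log(1+M\cos\phi\cos\vartheta)+\phi-i\log\cos\vartheta .
\]
If $d=3$, the integrand is exponentially small away from the equator. On the equator, $\partial_\vartheta\Phi=\partial_\phi\partial_\vartheta\Phi=0$ and $\im\partial_\vartheta^2\Phi=1$. So in both dimensions the relevant critical points are given by
\[
\vartheta=0,\qquad\frac{M\sin\phi}{1+M\cos\phi}=\frac1\kappa .
\]
The function of $\phi$ on the left has derivative $M\mathfrak n/(1+M\cos\phi)$, and its maximum is $1/\kappa_0$, attained at $\cos\phi=-M$. Hence there are exactly two critical points, $0<\phi_+<\phi_-<\pi$, and both are nondegenerate. The numbers $P_\pm=1+M\cos\phi_\pm$ satisfy $P_+>P_-$. From the identity
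\[
\mathfrak n^2+(1-M^2)\frac{\sin^2\phi}{(1+M\cos\phi)^2}=1
\]
we get $\mathfrak n(\phi_\pm)=\pm(1-\kappa_0^2/\kappa^2)^{1/2}$. The bracket in $I$ at $\phi_\pm$ is therefore $\ell^2\Delta_\pm(\kappa)+O(\ell)$, where
\[
\Delta_\pm(\kappa)=RM^2\kappa_0^2-\beta_1\kappa^2\mp M\alpha_1\kappa\sqrt{\kappa^2-\kappa_0^2}\,.
\]
We apply the method of stationary phase for phases with $\im\Phi\ge0$ \cite[Theorems 7.7.1 and 7.7.5]{Ho}. It gives, locally uniformly in $\zeta$,
\begin{equation}\label{sp}
\ell^{\nu/2-2}\,I(i\kappa\ell+\zeta,\ell)=\sum_\pm K_\pm(\kappa)\,\Delta_\pm(\kappa)\,e^{i\ell\Phi_\pm}P_\pm^\zeta+O(\ell^{-1}).
\end{equation}
Here the critical values $\Phi_\pm$ are real. The factors $K_\pm$ come from the Hessians; they are nonzero and continuous in $\kappa>\kappa_0$.

\textbf{3. Amplification.} By \eqref{DK}, $\Delta_+(\kappa_0)>0$, and $\Delta_+(\kappa)\to-\infty$ as $\kappa\to\infty$. So $\Delta_+$ has a zero $\kappa_*>\kappa_0$, which is isolated by analyticity. At that point $\Delta_-=\Delta_--\Delta_+\ne0$. For $\kappa\ne\kappa_*$ near $\kappa_*$, the sum in \eqref{sp} has zeros $\zeta$, and they lie on the line
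\[
\re\zeta=\gamma(\kappa):=\frac{\log|K_-\Delta_-/(K_+\Delta_+)|}{\log(P_+/P_-)} .
\]
This holds whatever the values of the unimodular factors $e^{i\ell\Phi_\pm}$. Moreover $\gamma(\kappa)\to+\infty$ as $\kappa\to\kappa_*$.

Given $N\ge2$, fix $\kappa$ with $\gamma(\kappa)>N$. Every sequence $\ell\to\infty$ has a subsequence along which both factors $e^{i\ell\Phi_\pm}$ converge. By Hurwitz's theorem, for large $\ell$ in that subsequence the left side of \eqref{sp} has a zero $\zeta$ in a fixed compact subset of $\{\re\zeta>N\}$. The corresponding $\lambda$ is not real, so $\cD(\lambda,\ell)=0$. Hence $\cD(\cdot,\ell)$ has a zero with $\re\lambda>N$ for all large $\ell$. Lemma \ref{lift}(b) provides the normal mode.
\end{proof}

\subsection{Frequencies away from the real zero}

\begin{prop}\label{cone}
For every $K>0$ there are $\gamma_K\ge1$ and $C_K$ such that
\[
|\Lambda(\lambda,\ell)|\le C_K|\lambda|,\qquad|\cD(\lambda,\ell)|\ge|\lambda|^2/C_K
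\]
whenever $\re\lambda\ge\gamma_K$ and $\ell\le K\re\lambda$.
\end{prop}

\begin{proof}
Let $\gamma=\re\lambda\ge1$ and $\ell\le K\gamma$. Constants may depend on $K$.

\textbf{1. Approximation of $\Lambda$.} Multiply \eqref{energy} by $\bar\lambda$ and take real parts. This gives
\begin{equation}\label{e1}
\sa_0+|\lambda|^2\sbb\le|\lambda||\Lambda|/\gamma .
\end{equation}
Let $\mu(\varrho)=(\lambda^2+\ell^2/\sinh^2\varrho)^{1/2}$ be the root with positive real part. The quantity $2(\re\mu)^2=|\mu^2|+\re\mu^2$ is nondecreasing in $\ell$, so $\re\mu\ge\gamma$. On $[\varrho_0/2,\varrho_0]$ we thus have $|\mu|+|\mu'|\le C|\lambda|$. By \eqref{Y}, the function $E=Y'-\mu Y$ satisfies there
\[
|E|+|E'+\mu E|\le C\big(|Y'|+|\lambda||Y|\big).
\]
Multiply $E$ by a cutoff that equals $0$ at $\varrho_0/2$ and $1$ at $\varrho_0$, and integrate this first-order equation. With the Cauchy--Schwarz inequality and \eqref{e1}, we obtain
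\[
|\Lambda-\mu(\varrho_0)|^2\le C\gamma^{-1}(\sa_0+|\lambda|^2\sbb)\le C|\lambda||\Lambda|/\gamma^2 .
\]
Since $|\Lambda|\le|\Lambda-\mu(\varrho_0)|+C|\lambda|$, it follows that $|\Lambda-\mu(\varrho_0)|\le C|\lambda|/\gamma$. This proves the first bound. It also gives $|\cD-\Delta_0|\le C|\lambda|^2/\gamma$, where
\[
\Delta_0(\lambda,\ell)=M\alpha_1\lambda(\lambda^2+\kappa_0^2\ell^2)^{1/2}+\beta_1\lambda^2+RM^2\kappa_0^2\ell^2
\]
is the Lopatinskii determinant of the planar shock.

\textbf{2. The planar determinant.} Regard $\ell\ge0$ as a real variable. The function $\Delta_0$ is homogeneous of degree two, and it extends continuously to the compact set $\{|\lambda|=1,\ 0\le\ell\le K\re\lambda\}$. It suffices to show that it has no zero there.

For $\ell=0$ we have $\Delta_0=(M\alpha_1+\beta_1)\lambda^2\ne0$. For $\ell>0$, write $\lambda=\kappa_0\ell\sinh\zeta$ with $\re\zeta>0$ and $|\im\zeta|<\pi/2$. Then $\mathsf w=e^{2\zeta}$ satisfies $|\mathsf w|>1$ and is not a negative real number. We compute
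\[
4\mathsf w\,\Delta_0/(\kappa_0\ell)^2=M\alpha_1(\mathsf w^2-1)+\beta_1(\mathsf w-1)^2+4RM^2\mathsf w .
\]
By \eqref{DK}, this quadratic has a positive leading coefficient, is negative at $-1$, and is positive at $1$. Its roots therefore lie in $(-\infty,-1)$ and $(-1,1)$, and $\Delta_0\ne0$.
\end{proof}

\section{Exact solutions}\label{exact}

In this section we prove Theorem \ref{nonlinear}. Fix $k=N+2\ge3$. Since $d\le3$, the space $H^{k-1}(D)$ is an algebra and $H^k(D)\subset C^N(\overline D)$.

\subsection{Choice of the mode and of the spaces}

Given $\sigma\in\C$ and $\bn=(n_1,n_2)\in\mathbb N^2$, we write $n=n_1+n_2$ and $\lambda_\bn=n_1\sigma+n_2\bar\sigma$.

\begin{lem}\label{choice}
There are $\sigma$ with $\re\sigma\ge k+3$, an even $m\ge2$, and a constant $C$ such that $\cD(\sigma,m)=0$ and
\[
|\Lambda(\lambda_\bn,\ell)|\le Cn,\qquad|\cD(\lambda_\bn,\ell)|\ge n^2/C
\]
for all $n\ge2$ and all even $\ell\le nm$.
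\end{lem}

\begin{proof}
Let $\gamma_1$ be the constant of Proposition \ref{cone} for $K=1$. By section \ref{amp}, $\cD$ has a zero $(\sigma_0,m_0)$ with $m_0>0$ even and $\re\sigma_0\ge\max(k+3,\gamma_1)$. Put $K=m_0/\re\sigma_0$. Consider all zeros $(\lambda,\ell)$ of $\cD$ with $\ell$ even, $\ell\le K\re\lambda$ and $\re\lambda\ge\re\sigma_0$. By Proposition \ref{cone}, their real parts have a finite supremum $\gamma^*$. Choose one of them, $(\sigma,m)$, with $2\re\sigma>\gamma^*$. We have $m\ne0$, because $\re\sigma\ge\gamma_1$.

If $n\ge2$ and $\ell\le nm$ is even, then $\ell\le K\re\lambda_\bn$ and $\re\lambda_\bn>\gamma^*$. Hence $\cD(\lambda_\bn,\ell)\ne0$. Proposition \ref{cone} gives the stated bounds for all but finitely many of these pairs, and the lemma follows.
\end{proof}

\emph{From here on $\sigma$ and $m$ are fixed. Constants may depend on $k$, $\sigma$ and $m$, but not on $\bn$.} For $n\ge1$ we have
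\begin{equation}\label{size}
|\lambda_\bn|\le Cn,\qquad\re\lambda_\bn\ge n+k+2 .
\end{equation}

The group $O(d)$ acts on scalar and vector fields on $D$, $\R^d$ or $\Sp$. We say that a field is \emph{of class $J$} if it is invariant under $-I$ and has components only in the irreducible representations of $SO(d)$ of degree at most $J$. For $d=2$, the degree of the character $e^{i\ell\phi}$ is $|\ell|$. We use three standard facts.
\begin{itemize}
\item Equivariant linear maps preserve the class. Equivariant multilinear maps add the classes of their arguments (the Clebsch--Gordan rule).
\item A scalar of class $J$ on $\Sp$ is a sum of harmonics of even degree at most $J$. On each sphere, the Cartesian components of a vector field of class $J$ have degree at most $J+1$.
\item A continuous vector field of class $J$ on $D$ is odd, and so vanishes at $0$.
\end{itemize}

For functions on $D$ or on $\Sp$, and for fields $W$ on $D$, set
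\[
\|f\|_{s,n}=\|f\|_{H^s}+n^s\|f\|_{L^2},\qquad|W|_n=n\|W\|_{k,n}+\|XW\|_{k,n}.
\]
By interpolation, $|W|_n\le C\|W\|_{k+1,n}$. For fields of class $nm$ on $\Sp$, the norm $\|\cdot\|_{s,n}$ is equivalent to $n^s\|\cdot\|_{L^2}$, uniformly in $n$.

\subsection{The basic estimate for the linearized system}

\begin{prop}\label{resolvent}
Let $n\ge2$ and $\lambda=\lambda_\bn$. Let $F\in H^k(D)$ and a field $g$ on $\Sp$ be of class $nm$. Then the problem
\[
\cL_\lambda W=F,\qquad W|=\cB_\lambda\psi+g
\]
has a solution $(W,\psi)$ of class $nm$, depending linearly on $(F,g)$, such that
\begin{equation}\label{main}
|W|_n+\|\psi\|_{k+3/2,n}\le C\big(\|F\|_{k,n}+\|g\|_{k+1/2,n}\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{1. A particular solution.} Extend $F$ to a compactly supported field on $\R^d$ by a higher-order reflection in $r$ and a radial cutoff. This extension is equivariant, and it is bounded on $L^2$ and on $H^k$. Define
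\[
V=\int_0^1t^{\lambda-1}e^{-(1-t)A(\nabla)}\big[F(\cdot/t)\big]\,dt .
\]
By scaling and Duhamel's formula, $t^\lambda V(x/t)$ solves $\big(\partial_t+A(\nabla)\big)(\cdot)=t^{\lambda-1}F(x/t)$. That is, $\cL_\lambda V=F$. The group $e^{-tA(\nabla)}$ is unitary on $L^2$ and commutes with derivatives. Hence
\[
\|\partial^\alpha V\|_{L^2}\le(\re\lambda+d/2-|\alpha|)^{-1}\|\partial^\alpha F\|_{L^2},\qquad|\alpha|\le k .
\]
By \eqref{size}, for $j\in\{0,k\}$ both $n\|V\|_{H^j}$ and $\|F-\lambda V\|_{H^j}$ are bounded by $C\|F\|_{H^j}$.

\textbf{2. The radial derivative.} Write $V=(q,u,\eta)$ and $F-\lambda V=(f_0,f_u,f_S)$. Then
\[
-Xq+\dv u=f_0,\qquad-Xu+\nabla q=f_u,\qquad-X\eta=f_S .
\]
Eliminating $u$, we get
\[
\Delta q-(X+1)Xq=\dv f_u+(X+1)f_0 .
\]
The operator on the left is independent of $\lambda$ and is elliptic in the unit ball, which contains $\overline D$. Interior regularity gives $\|q\|_{H^{j+1}(D)}\le C\|F\|_{H^j}$ for $j\in\{0,k\}$. The equations for $Xu$ and $X\eta$ then give $\|XV\|_{H^j(D)}\le C\|F\|_{H^j}$. Thus $|V|_n\le C\|F\|_{k,n}$.

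The divergence theorem applied to $|V|^2y$ bounds the square of the $L^2$ norm of $V|$ by $C\|V\|_{L^2}(\|XV\|_{L^2}+\|V\|_{L^2})$. Therefore
\[
n^{k+1/2}\big\|\,V|\,\big\|_{L^2(\Sp)}\le C|V|_n\le C\|F\|_{k,n}.
\]
Subtracting $V$, we may assume from now on that $F=0$.

\textbf{3. The front.} Choose $\psi$ so that $\tilde g=\cB_\lambda\psi+g$ satisfies $\cC_\lambda\tilde g=0$. This means dividing the component of degree $\ell$ of $\cC_\lambda g$ by $-C_0\cD(\lambda,\ell)$. Only even degrees $\ell\le nm$ occur. By Lemma \ref{choice}, we have $\|\cC_\lambda g\|_{L^2}\le Cn\|g\|_{L^2}$, and then
\[
n\|\psi\|_{L^2}+\|\tilde g\|_{L^2}\le C\|g\|_{L^2}.
\]

\textbf{4. The interior.} Lemma \ref{lift}(b) provides $W\in C^{k+2}(\overline D)$ of class $nm$ with $\cL_\lambda W=0$ and $W|=\tilde g$. The matrix in front of $\partial_r$ in $\cL_\lambda$ has eigenvalues $-r$ and $\pm1-r$, so it is invertible near $r=M$. Using the equation repeatedly to express normal derivatives, we obtain
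\[
\|\partial^\alpha W\|_{L^2(\partial D)}\le C\sum_{i\le|\alpha|}n^i\|\tilde g\|_{H^{|\alpha|-i}}\le Cn^{|\alpha|}\|\tilde g\|_{L^2},\qquad|\alpha|\le k+1 .
\]
Moreover $\cL_{\lambda-|\alpha|}\partial^\alpha W=0$. Taking the real part of the $L^2(D)$ product with $\partial^\alpha W$ gives
\[
(\re\lambda-|\alpha|+d/2)\,\|\partial^\alpha W\|_{L^2(D)}^2\le C\|\partial^\alpha W\|_{L^2(\partial D)}^2 .
\]
By \eqref{size}, $\|W\|_{k+1,n}\le Cn^{k+1/2}\|\tilde g\|_{L^2}$. Together with step 3, this proves \eqref{main}.
\end{proof}

\subsection{Estimates of the nonlinear terms}

Suppose that $s$ exceeds half the dimension of the underlying set, so that $H^s$ is an algebra contained in $L^\infty$. Then
\begin{equation}\label{algebra}
\|ff'\|_{s,n+n'}\le C\|f\|_{s,n}\|f'\|_{s,n'}.
\end{equation}
For the $L^2$ part, put the factor with the smaller index in $L^\infty$.

The norm $|W|_n$ does not control $\nabla W$ in $H^k$ near the centre. The next lemma makes up for this.

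\begin{lem}\label{transport}
Let $b\in H^k(D)$ be a vector field with $b(0)=0$, and let $W$ be of class $nm$. Then for all $n'\ge1$,
\[
\|b\cdot\nabla W\|_{k,n+n'}\le C\|b\|_{k,n'}\,|W|_n .
\]
\end{lem}

\begin{proof}
We have $|b(y)|\le C\|b\|_{H^k}|y|$, and $|y|^2|\nabla f|^2=|Xf|^2+|\nabla_\Sp f|^2$ for any $f$. For $|\alpha|\le k$, the components of $\partial^\alpha W$ have degree at most $nm+k+1$ on each sphere, and $X\partial^\alpha W=\partial^\alpha XW-|\alpha|\partial^\alpha W$. Hence, in $D\setminus\{0\}$,
\begin{equation}\label{top}
\|b\cdot\nabla\partial^\alpha W\|_{L^2}\le C\|b\|_{H^k}\big(\|XW\|_{H^{|\alpha|}}+n\|W\|_{H^{|\alpha|}}\big).
\end{equation}
The other terms of $\partial^\alpha(b\cdot\nabla W)$ are bounded in $L^2$ by $C\|\nabla b\|_{H^{k-1}}\|\nabla W\|_{H^{k-1}}$. A point is removable for $H^k$ when $d\ge2$, so this gives the $H^k$ part of the estimate.

For the $L^2$ part, use \eqref{top} with $\alpha=0$ if $n\ge n'$. If $n<n'$, use $\|b\cdot\nabla W\|_{L^2}\le C\|b\|_{L^2}\|W\|_{H^k}$.
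\end{proof}

We now fix the domain. Let $\chi(r)$ be a smooth function that vanishes near $0$, with $\chi(M)=1$. Set
\[
x/t=y+\Psi(\tau,y),\qquad\Psi=\chi(r)\,\psi(\tau,\omega)\,\omega,\qquad\mathsf J=I+\partial_y\Psi .
\]
If $\psi$ is small in $C^1$, this maps $\overline D$ diffeomorphically onto the region enclosed by the front. In the variables $(\tau,y)$, the problem \eqref{quasi}, \eqref{exactjump} reads
\begin{equation}\label{fixed}
\cL_{\partial_\tau}W=\mathcal N(W,\psi)\ \text{ in }D,\qquad W|-\cB_{\partial_\tau}\psi=\mathcal M(\psi)\ \text{ on }\Sp .
\end{equation}
Here $\mathcal M$ is the right side of \eqref{exactjump} minus its linear part, and
\begin{align*}
&\mathcal N=\big(I-A_0(W)\big)(\partial_\tau-X)W-A_0(W)\,b_0\cdot\nabla W-\sum_{i=1}^dA_i\,b_i\cdot\nabla W,\\
&b_0=y+\mathsf J^{-1}(u-y-\Psi-\partial_\tau\Psi),\qquad b_i=(\mathsf J^{-1}-I)e_i .
\end{align*}
Both $\mathcal N$ and $\mathcal M$ are equivariant under $O(d)$. Near $y=0$ we have $b_0=u$ and $b_i=0$.

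Consider formal series $f=\sum_{n\ge1}f_\bn z^{n_1}\bar z^{n_2}$, on which $\partial_\tau$ acts by $f_\bn\mapsto\lambda_\bn f_\bn$. By \eqref{algebra}, the series with $\sum\|f_\bn\|_{k,n}<\infty$ on $D$ form a Banach algebra $\mathcal A$. Likewise, those with $\sum\|f_\bn\|_{k+1/2,n}<\infty$ on $\Sp$ form a Banach algebra $\mathcal A_\Sp$. Multiplication by a fixed smooth function is bounded on both. Let $\mathcal E$ and $\mathcal F$ be the Banach spaces of series $\bw=(W,\psi)$ and $(F,g)$ whose coefficients of order $n$ are of class $nm$, with norms
\[
\|\bw\|_{\mathcal E}=\sum_\bn\big(|W_\bn|_n+\|\psi_\bn\|_{k+3/2,n}\big),\qquad
\|(F,g)\|_{\mathcal F}=\sum_\bn\big(\|F_\bn\|_{k,n}+\|g_\bn\|_{k+1/2,n}\big).
\]

\begin{prop}\label{quadratic}
The map $\mathbf N=(\mathcal N,\mathcal M)$ sends a neighbourhood of $0$ in $\mathcal E$ into $\mathcal F$. Its values have no terms of order one, $\mathbf N(0)=0$, and
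\[
\|\mathbf N(\bw)-\mathbf N(\bw')\|_{\mathcal F}\le C\big(\|\bw\|_{\mathcal E}+\|\bw'\|_{\mathcal E}\big)\|\bw-\bw'\|_{\mathcal E}.
\]
\end{prop}

\begin{proof}
The series $W$, $(\partial_\tau-X)W$, $\Psi$, $\partial_\tau\Psi$ and $\partial_y\Psi$ depend linearly and boundedly on $\bw$, with values in $\mathcal A$. The same holds for $\psi$, $\partial_\tau\psi$ and $\nabla_\Sp\psi$, with values in $\mathcal A_\Sp$.

An analytic function that vanishes at $0$ acts on small elements of a Banach algebra through its power series. So $A_0(W)-I$ and $b_0,\dots,b_d$ are Lipschitz functions of $\bw$ with values in $\mathcal A$, and they vanish at $\bw=0$. All coefficients of $b_0,\dots,b_d$ vanish at $y=0$, since those of $u$ are odd. Summing Lemma \ref{transport} over the coefficients gives
\[
\|b\cdot\nabla W\|_{\mathcal A}\le C\|b\|_{\mathcal A}\|\bw\|_{\mathcal E}
\]
for any series $b$ whose coefficients vanish at $0$. This proves the estimate for $\mathcal N$. The map $\mathcal M$ is given by convergent power series in $(\psi,\partial_\tau\psi,\nabla_\Sp\psi)$ with no constant or linear term, so it satisfies the same estimate in $\mathcal A_\Sp$.

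Finally, a coefficient of order $n$ of $\mathbf N(\bw)$ is a finite sum of equivariant multilinear expressions in coefficients of $\bw$ whose orders add up to $n$. It is therefore of class $nm$.
\end{proof}

\subsection{The iteration scheme}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
\textbf{1. The fixed point.} Let $\mathbf L(W,\psi)$ denote the left side of \eqref{fixed}, defined coefficient by coefficient. By Proposition \ref{resolvent}, $\mathbf L$ has a bounded right inverse $\mathbf G$ from $\mathcal F$ to $\mathcal E$ on series without terms of order one.

The conjugation $f_{(n_1,n_2)}\mapsto\overline{f_{(n_2,n_1)}}$ commutes with $\mathbf L$ and $\mathbf N$. After averaging $\mathbf G$ with its conjugate, we may assume that it commutes with $\mathbf G$ too. We call a series real if it is fixed by this conjugation.

Since $\cD(\sigma,m)=0$, Lemma \ref{lift}(b) gives $W_\sigma\in C^{k+2}(\overline D)$ of class $m$ such that $(W_\sigma,\cY_m)$ is a normal mode. The real series
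\[
\bw_1=\tfrac12\,z\,(W_\sigma,\cY_m)+\tfrac12\,\bar z\,(\overline{W_\sigma},\overline{\cY_m})
\]
lies in $\mathcal E$ and satisfies $\mathbf L\bw_1=0$. By Proposition \ref{quadratic}, for small $\eps_0>0$ the map
\[
\bw\longmapsto\eps_0\bw_1+\mathbf G\mathbf N(\bw)
\]
is a contraction on the set of real series with $\|\bw\|_{\mathcal E}\le2\eps_0\|\bw_1\|_{\mathcal E}$. Its fixed point $\bw=(W,\psi)$ solves $\mathbf L\bw=\mathbf N(\bw)$, and its part of order one is $\eps_0\bw_1$.

\textbf{2. Substitution.} Let $\delta=\eps_0/2$, and substitute $z=a\,e^{\sigma\tau}/\eps_0$. For $t\le t_a$ we have $|z|\le1/2$. So the series for $W$ and $\psi$, and all their $\tau$-derivatives, converge in $H^k(D)$ and $H^{k+3/2}(\Sp)$ respectively. Evaluation at $z$ is a continuous algebra homomorphism, and it turns the formal $\partial_\tau$ into the actual one. We thus obtain a real solution of \eqref{fixed} of class $C^N$, with
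\[
\|W(\tau)\|_{C^N}\le C|z|,\qquad\big\|\psi(\tau)-\eps_0\re(z\cY_m)\big\|_{C^N}\le C|z|^2 .
\]
If $\eps_0$ is small, then $y\mapsto y+\Psi$ is a $C^N$ diffeomorphism close to the identity, and the front lies in the region where $U^{\rm up}$ is defined.

\textbf{3. Conclusion.} Let $U^a=U_++W$ inside the front, and $U^a=U^{\rm up}(x/t)$ outside. The Euler equations hold classically on both sides. The Rankine--Hugoniot relations hold by \eqref{exactjump}. The strict inequalities \eqref{lax}, written for the normal velocities, persist when $\eps_0$ is small. So the front is a Lax shock across which the entropy increases, and $U^a$ is an entropy solution. The bounds of step 2 give \eqref{expansion}.
\end{proof}

\appendix
\section{Existence of Noh solutions and examples}\label{examples}

The following lemma is included for completeness; see \cite{VG} for the construction of these flows.

\begin{lem}
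Consider a planar shock satisfying \eqref{lax}, in the frame where $u_+=0$. Suppose that the states with $S=S_-$ and $0<\rho\le\rho_-$ are admissible, that $\partial_\rho(\rho c)>0$ on them, and that $\mathsf H$ is bounded below on them. Then, for $d=2$ and for $d=3$, this is the shock of a Noh solution.
\end{lem}

\begin{proof}
Solve \eqref{ode} for $r\ge s$, starting from $(\rho_-,u_-)$. As long as $w>c$,
\[
u'=\frac{\nu c^2u}{r(w^2-c^2)},\qquad\frac{\rho'}\rho=\frac{w\,u'}{c^2},
\]
so $u$ stays negative, and $u$ and $\rho$ decrease. Since $wu'=\mathsf H'$ and $w\ge s$, the velocity is bounded. From \eqref{ode},
\[
\big(\log(r^\nu\rho w)\big)'=d/w=d/r+O(r^{-2}),
\]
so $\rho$ is bounded below by a positive constant. Finally,
\[
(w-c)'=1+|u'|\big(1+\rho\,c_\rho\,w/c^2\big).
\]
This is positive when $w-c$ is small, because $1+\rho c_\rho/c$ has a positive lower bound on the compact range of densities. Hence $w-c$ stays away from $0$, and the solution is global. By monotonicity it has limits $\rho_\infty>0$ and $-V_\infty<0$ as $r\to\infty$.
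\end{proof}

\textbf{Polytropic gases.} Here $\Gamma=\gamma-1$ and $\rho c^2=\gamma p$, where $\gamma>1$ is the adiabatic exponent. The condition \eqref{crit} reads $p_+-p_-\le p_+$. So Theorem \ref{linear}(a) applies to every $\gamma$ and every shock strength.

In Noh's original problem the inflow is cold, with $p=\mathsf H=0$ upstream. The computation of section \ref{derivation} uses only \eqref{ode} and remains valid. This is the case of equality in \eqref{crit}, and it is covered by section \ref{stable}.

\textbf{A gas with both behaviours.} Let $e=(1+v)^{-1}+\exp S$. Then $\Gamma=0$ and $G=1$, and the pressure $p=(1+v)^{-2}$ is strictly convex in $v$. By convexity, any two volumes $v_+<v_-$ are joined by a shock satisfying \eqref{lax}. The lemma applies, and Assumption \ref{A2} holds. By \eqref{crit}, the Noh solution has growing modes if and only if
\[
(1+v_+)^{-2}-(1+v_-)^{-2}>2v_+(1+v_+)^{-3}.
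\]
This fails for weak shocks, and it holds for example when $v_-=1$ and $v_+=1/10$. Shocks in the range $h_c<h<1+2M$ also occur in van der Waals gases \cite{BM,HVMC}.

\begin{thebibliography}{HVMC}

\bibitem[BM]{BM} J. W. Bates and D. C. Montgomery, The D'yakov--Kontorovich instability of shock waves in real gases, Phys. Rev. Lett. 84 (2000).

\bibitem[Be]{Be} A. Benoit, WKB expansions for weakly well-posed hyperbolic boundary value problems in a strip: time depending loss of derivatives.

\bibitem[BRSZ]{BRSZ} S. Benzoni-Gavage, F. Rousset, D. Serre and K. Zumbrun, Generic types and transitions in hyperbolic initial-boundary-value problems, Proc. Roy. Soc. Edinburgh Sect. A 132 (2002).

\bibitem[CFL]{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds I, Indiana Univ. Math. J. 52 (2003).

\bibitem[CVH]{CVH} A. Calvo-Rivera, A. L. Velikovich and C. Huete, On the stability of piston-driven planar shocks, J. Fluid Mech. 964 (2023).

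\bibitem[Ci]{Ci} G. Cialdea, Nonlinear stability of the Guderley imploding shock wave in radial symmetry, arXiv:2610.01690.

\bibitem[CRS]{CRS} S. Cicortas, I. Rodnianski and E. Sandine, Instability of self-similar implosions for the compressible Euler equations, arXiv:2611.07762.

\bibitem[CG]{CG} J.-F. Coulombel and O. Gu\`es, Geometric optics expansions with amplification for hyperbolic boundary value problems: linear problems, Ann. Inst. Fourier 60 (2010).

\bibitem[CGW]{CGW} J.-F. Coulombel, O. Gu\`es and M. Williams, Semilinear geometric optics with boundary amplification, arXiv:1203.0479.

\bibitem[CS]{CS} J.-F. Coulombel and P. Secchi, Nonlinear compressible vortex sheets in two space dimensions, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[CW]{CW} J.-F. Coulombel and M. Williams, The Mach stem equation and amplification in strongly nonlinear geometric optics, arXiv:1501.02793.

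\bibitem[Dy]{Dy} S. P. D'yakov, On the stability of shock waves, Zh. Eksp. Teor. Fiz. 27 (1954).

\bibitem[Gr]{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).

\bibitem[H\"o]{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem[HVMC]{HVMC} C. Huete, A. L. Velikovich, D. Mart\'inez-Ruiz and A. Calvo-Rivera, Stability of expanding accretion shocks for an arbitrary equation of state, J. Fluid Mech. 927 (2021).

\bibitem[Ko]{Ko} V. M. Kontorovich, Concerning the stability of shock waves, Zh. Eksp. Teor. Fiz. 33 (1957).

\bibitem[Ma]{Ma} A. Majda, The stability of multi-dimensional shock fronts, Mem. Amer. Math. Soc. 275 (1983).

\bibitem[MR]{MR} A. Majda and R. Rosales, A theory for spontaneous Mach stem formation in reacting shock fronts I, SIAM J. Appl. Math. 43 (1983).

\bibitem[Noh]{Noh} W. F. Noh, Errors for calculations of strong shocks using an artificial viscosity and an artificial heat flux, J. Comput. Phys. 72 (1987).

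\bibitem[VG]{VG} A. L. Velikovich and J. L. Giuliani, Solution of the Noh problem with an arbitrary equation of state, Phys. Rev. E 98 (2018).

\bibitem[V]{V} A. L. Velikovich, M. Murakami, B. D. Taylor, J. L. Giuliani, S. T. Zalesak and Y. Iwamoto, Stability of stagnation via an expanding accretion shock wave, Phys. Plasmas 23 (2016); arXiv:1603.05149.

\end{thebibliography}
\end{document}
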